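\documentclass[titlepage,11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\DD{\hbox{-}}
\def\CC{\hbox{-}\cdots\hbox{-}}
\def\LL{,\ldots,}

\title{Quasi-polynomial bounds for chromatic number:\\ disjoint holes and antiholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\begin{document}
\maketitle
\begin{abstract}
Fix $k$, and let $G$ be a graph with clique number $\omega$ that does not contain $k$ disjoint odd holes with no edges between them. We prove that $G$ has an odd-hole-free induced subgraph with chromatic number at least $\chi(G)/\omega^{O(\log\omega)}$. With a recent theorem of Chen, Hu, Wu and Xu, this gives $\chi(G)\le 2^{O(\omega\log^2\omega)}$. The same reduction holds for holes longer than any fixed length. We also prove that $\chi(G)\le \omega^{O(\log\omega)}$ if $G$ does not contain $k$ disjoint imperfect induced subgraphs with no edges between them. In contrast with earlier polynomial bounds for graphs without disjoint holes, these results allow any number of induced complete bipartite subgraphs.
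\end{abstract}

\section{Introduction}

Graphs are finite, simple and non-null, and logarithms are to base two. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and clique number of $G$. A hereditary class is {\em $\chi$-bounded} if there is a function $\phi$ with $\chi(G)\le\phi(\omega(G))$ for all its members $G$. It is {\em polynomially $\chi$-bounded} if $\phi$ can be a polynomial, and {\em quasi-polynomially $\chi$-bounded} if we can take $\phi(x)=2^{(\log 2x)^c}$ for some $c$.

A {\em hole} is an induced cycle with at least four vertices, and an {\em antihole} is an induced subgraph whose complement is such a cycle. Two vertex sets, or induced subgraphs, are {\em anticomplete} if they are disjoint and no edge joins them. A {\em $k$-multihole} consists of $k$ pairwise anticomplete holes. Chudnovsky, Scott, Seymour and Spirkl~\cite{poly7} proved:

\begin{thm}\label{source}
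For every $k$, the graphs with no $k$-multihole in which each hole is odd or has length four form a polynomially $\chi$-bounded class.
\end{thm}

They also proved the analogous statement for long holes. Their method relies on the four-holes, or on larger complete bipartite graphs in their place. If the excluded multiholes consist only of odd holes, or only of long holes, then the classes are still $\chi$-bounded~\cite{ind7,ind10}, but the question of polynomial bounds is left open in~\cite{poly7}.

This paper does without the four-holes. Every odd antihole is a five-hole or contains a four-hole. So, by the strong perfect graph theorem~\cite{SPGT}, the class in our first result includes that of \ref{source}. It also includes all perfect graphs.

\begin{thm}\label{imperfect}
For every integer $k\ge1$ there exists $c$ such that every graph $G$ with no $k$ pairwise anticomplete imperfect induced subgraphs satisfies $\chi(G)\le\omega(G)^{c\log\omega(G)}$.
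\end{thm}

Next we show that the value of $k$ has little effect on the two open cases of~\cite{poly7}.

\begin{thm}\label{odd}
For every integer $k\ge1$ there exists $c$ such that every graph $G$ with no $k$ pairwise anticomplete odd holes has an induced subgraph $F$ with no odd hole and with
$$\chi(G)\le\omega(G)^{c\log\omega(G)}\chi(F).$$
\end{thm}

\begin{thm}\label{long}
For all integers $k\ge1$ and $\ell\ge4$ there exists $c$ such that every graph $G$ with no $k$ pairwise anticomplete holes of length at least $\ell$ has an induced subgraph $F$ with no hole of length at least $\ell$ and with
$$\chi(G)\le\omega(G)^{c\log\omega(G)}\chi(F).$$
\end{thm}

Thus each of these classes is quasi-polynomially $\chi$-bounded for all $k$ if and only if it is for $k=1$. Chen, Hu, Wu and Xu~\cite{CHWX} proved that every graph $F$ with no odd hole satisfies $\chi(F)\le2^{4\omega(F)(\log\omega(F))^2}$, and so \ref{odd} implies:

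\begin{thm}\label{oddbound}
For every integer $k\ge1$ there exists $c$ such that every graph $G$ with no $k$ pairwise anticomplete odd holes satisfies $\chi(G)\le 2^{(4\omega(G)+c)(\log\omega(G))^2}$.
\end{thm}

These results fall short of answering the questions of~\cite{poly7}. They do not improve the bounds for odd holes or long holes when $k=1$, and the factor they lose is quasi-polynomial rather than polynomial.

The proofs rest on \ref{main}, which holds with any fixed graph excluded. Roughly, it finds a long odd hole anticomplete to a set of large chromatic number, or two anticomplete sets of large chromatic number, or a set whose chromatic number is much larger than that of any neighbourhood within it.

\section{Sparse pairs and tight graphs}

For $X\subseteq V(G)$, we write $\chi(X)$ and $\omega(X)$ for the chromatic number and clique number of the induced subgraph $G[X]$; both are zero if $X$ is empty. The set of neighbours of $v$ is $N(v)$. A {\em copy} of $H$ is an induced subgraph isomorphic to $H$, and $G$ is {\em $H$-free} if it has no copy of $H$.

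Let $B\subseteq V(G)$ and $q>0$. A vertex $v$, possibly in $B$, is {\em $q$-sparse} to $B$ if $\chi(B\cap N(v))\le\chi(B)/q$, and {\em $q$-dense} to $B$ if $\chi(B\setminus N(v))\le\chi(B)/q$. Pairs of sets in which every vertex of the first is sparse to the second are essentially the ``sprinklings'' of~\cite{poly7}.

The ideas in this section are known. The first lemma is the embedding argument of Erd\H{o}s and Hajnal~\cite{EH}, with chromatic number in place of cardinality; a similar adaptation appears in~\cite{pairs}.

\begin{thm}\label{embed}
Let $h,q\ge2$ be integers, let $H$ be a graph with $h$ vertices, and let $G$ be $H$-free with $\chi(G)\ge h$. Then there are disjoint $A,B\subseteq V(G)$, both with chromatic number at least $\chi(G)/(2h^2q^h)$, such that either every vertex of $A$ is $q$-sparse to $B$, or every vertex of $A$ is $q$-dense to $B$.
\end{thm}
\Proof
Let $V(H)=\{1\LL h\}$ and $M=\lfloor\chi(G)/h\rfloor$, so $M\ge\chi(G)/(2h)$. Deleting a set of chromatic number $M$ lowers the chromatic number by at most $M$. Hence we can choose disjoint sets $C_1\LL C_h$ in turn, each with chromatic number exactly $M$.

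Choose $i\le h-1$ maximum such that there are $v_1\in C_1\LL v_i\in C_i$, and sets $D_j\subseteq C_j$ for $i<j\le h$, satisfying:
\begin{itemize}
\item for $1\le a<b\le i$, the vertices $v_a,v_b$ are adjacent if and only if $ab\in E(H)$;
\item for $1\le a\le i<j\le h$ and $v\in D_j$, the vertices $v_a,v$ are adjacent if and only if $aj\in E(H)$;
\item $\chi(D_j)\ge M/q^i$ for $i<j\le h$.
\end{itemize}
This is possible, since $i=0$ qualifies. The sets $D_j$ are nonempty and $G$ is $H$-free, so $i\le h-2$.

For $v\in D_{i+1}$ and $j\ge i+2$, let $D_j(v)$ be $D_j\cap N(v)$ if $i+1,j$ are adjacent in $H$, and $D_j\setminus N(v)$ otherwise. By the maximality of $i$, for each $v\in D_{i+1}$ there exists $j$ with
$$\chi(D_j(v))<M/q^{i+1}\le\chi(D_j)/q.$$
Some value of $j$ works for all vertices of a set $A\subseteq D_{i+1}$ with $\chi(A)\ge\chi(D_{i+1})/h$. Then $A$ and $B=D_j$ are as required. This proves \ref{embed}.~\bbox

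We eliminate the dense outcome by the halving method used in~\cite{poly4}. For $K\ge1$, say $G$ is {\em $K$-tight} if $\omega(X)>\omega(G)/2$ for every $X\subseteq V(G)$ with $\chi(X)\ge\chi(G)/K$. The next lemma is the only step in the paper that loses more than a polynomial factor.

\begin{thm}\label{tight}
Let $K\ge1$. Every graph $G$ has a $K$-tight induced subgraph with chromatic number at least $\chi(G)/K^{\log\omega(G)}$.
\end{thm}
\Proof
A graph that is not $K$-tight has a non-null induced subgraph with at most half its clique number and at least $1/K$ times its chromatic number. We can pass to such a subgraph at most $\log\omega(G)$ times. This proves \ref{tight}.~\bbox

\begin{thm}\label{fewdense}
Let $G$ be $K$-tight with $\omega(G)\le w$, and let $m=\chi(G)/K$. If $B\subseteq V(G)$ and $\chi(B)\ge2m$, then the set of vertices that are $2w$-dense to $B$ has chromatic number less than $m$.
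\end{thm}
\Proof
Suppose not. By tightness there is a clique $Q$ with $|Q|>\omega(G)/2$, all of whose vertices are $2w$-dense to $B$. The set of vertices of $B$ adjacent to every vertex of $Q$ has chromatic number at least
$$\chi(B)-|Q|\chi(B)/(2w)\ge\chi(B)/2\ge m,$$
and so it includes a clique $Q'$ with $|Q'|>\omega(G)/2$. But then $Q\cup Q'$ is a clique with more than $\omega(G)$ vertices, a contradiction. This proves \ref{fewdense}.~\bbox

\section{Isolating a hole}

Suppose that every set of large chromatic number includes a neighbourhood of large chromatic number, and that every two disjoint sets of large chromatic number are joined by an edge. We will find $r$ pairwise nonadjacent vertices, each with a large set of private neighbours, and join these sets cyclically by single edges to make a hole of length $3r$. (The absence of anticomplete pairs is used to build induced subdivisions in~\cite{pure2}, but under the opposite assumption that all neighbourhoods are small.)

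The difficulty is that the two ends of a joining edge might together dominate a set that we need later. We prevent this by arranging that one end is very sparse to all the remaining sets, and the other end is dense to none of them.

\begin{thm}\label{tightcase}
Let $h,p,r,w\ge2$ be integers, and define
$$q=4p(4w)^r,\qquad t=2h^2q^h,\qquad K=2(r+2)(4w)^r(2ptw)^{r+1}.$$
Let $H$ be a graph with $h$ vertices, and let $G$ be $H$-free and $K$-tight, with $\omega(G)\le w$ and $\chi(G)\ge K$. Let $m=\chi(G)/K$. Then either:
\begin{itemize}
\item some hole of length $3r$ is anticomplete to a set with chromatic number at least $m$; or
\item there are two anticomplete sets, both with chromatic number at least $m$; or
\item there exists $X\subseteq V(G)$ with $\chi(X)\ge m$ such that every vertex of $X$ is $p$-sparse to $X$.
\end{itemize}
\end{thm}
\Proof
We assume that the second and third outcomes are false. Define
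$$\varepsilon=\frac{2p}{q}=\frac{1}{2(4w)^r},\qquad n=\frac{\chi(G)}{(2ptw)^{r+1}}=2(r+2)(4w)^rm.$$
(1) {\em If $X\subseteq V(G)$ and $\chi(X)\ge tn$, there are disjoint $A,B\subseteq X$ with $\chi(A),\chi(B)\ge\chi(X)/t$ such that every vertex of $A$ is $q$-sparse to $B$.}
\\
\\
Since $tn\ge h$, we may apply \ref{embed} to $G[X]$. The resulting sets have chromatic number at least $n\ge2m$. Since $q\ge2w$, the dense outcome contradicts \ref{fewdense}. This proves (1).
\\
\\
(2) {\em There are distinct, pairwise nonadjacent vertices $x_1\LL x_r$, and disjoint subsets $Y_0\LL Y_{r+1}$ of $V(G)\setminus\{x_1\LL x_r\}$, each with chromatic number at least $n$, such that:
\begin{itemize}
\item $Y_i\subseteq N(x_i)$ for $1\le i\le r$, and $Y_{r+1}\subseteq N(x_r)$;
\item for $1\le i\le r-1$, the vertex $x_i$ has no neighbour in $Y_{i+1}\cup\cdots\cup Y_{r+1}$;
\item $\chi(Y_i\cap N(v))\le\varepsilon\chi(Y_i)$ whenever $v\in Y_j$ with $0\le i<j\le r+1$, or $v=x_j$ with $0\le i<j\le r$.
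\end{itemize}}
\noindent
We construct them together with sets $V(G)=X_0\supseteq X_1\supseteq\cdots\supseteq X_r$ satisfying
$$\chi(X_i)\ge\chi(G)/(2ptw)^i\ge2ptwn.$$
For $0\le i\le r-1$, once $X_i$ is defined, let $A_i,B_i$ be given by (1) applied to $X_i$. Thus $\chi(A_i),\chi(B_i)\ge2pwn$. Put $Y_0=B_0$ and $X_1=A_0$.

Let $1\le i\le r-1$, and let $B_i'$ be the set of vertices of $B_i$ that are not $2w$-dense to $A_i$. By \ref{fewdense},
$$\chi(B_i')\ge\chi(B_i)-m\ge\chi(B_i)/2\ge m.$$
Since the third outcome is false, some $x_i\in B_i'$ is not $p$-sparse to $B_i'$. Put $Y_i=B_i\cap N(x_i)$ and $X_{i+1}=A_i\setminus N(x_i)$. Then $\chi(Y_i)\ge\chi(B_i)/(2p)\ge n$, and $\chi(X_{i+1})\ge\chi(A_i)/(2w)\ge\chi(X_i)/(2tw)$, as required.

Finally, choose $x_r\in X_r$ that is not $p$-sparse to $X_r$. Then $\chi(X_r\cap N(x_r))\ge tn$. By (1), there are disjoint $Y_{r+1},Y_r\subseteq X_r\cap N(x_r)$, both with chromatic number at least $n$, such that every vertex of $Y_{r+1}$ is $q$-sparse to $Y_r$.

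For $0\le i\le r-1$, every set $Y_j$ and every vertex $x_j$ with $j>i$ lies in $X_{i+1}\subseteq A_i$. This gives the required disjointness and nonadjacency. Also, every $v\in A_i$ satisfies
$$\chi(Y_i\cap N(v))\le\chi(B_i)/q\le2p\chi(Y_i)/q=\varepsilon\chi(Y_i).$$
So the last bullet holds when $i\le r-1$, and it holds when $i=r$ because $1/q\le\varepsilon$. This proves (2).

\bigskip

For $0\le i\le r+1$, let $Z_i^0$ be the set of vertices in $Y_i$ that are adjacent to no $x_j$ with $j>i$. By (2),
$$\chi(Z_i^0)\ge(1-r\varepsilon)\chi(Y_i)\ge\chi(Y_i)/2.$$
The vertices of $Z_0^0$ have no neighbour in $\{x_1\LL x_r\}$. For $i\ge1$, each vertex of $Z_i^0$ has exactly one neighbour in this set, namely $x_{\min(i,r)}$. Define $j(0)=1$, and $j(s)=r-s$ for $1\le s\le r-1$.
\\
\\
(3) {\em For $s=0\LL r-1$ in turn, we can choose an edge $u_sv_s$ with $u_s\in Z^s_{r+1-s}$ and $v_s\in Z^s_{j(s)}$, and sets $Z_i^{s+1}\subseteq Z_i^s$ for $0\le i\le r-s$, such that each $Z_i^{s+1}$ is anticomplete to $\{u_s,v_s\}$ and
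$$\chi(Z_i^{s+1})\ge\frac{\chi(Y_i)}{2(4w)^{s+1}}.$$}
\noindent
Suppose that the earlier choices have been made. For $0\le i\le r+1-s$ we have
$$\chi(Z_i^s)\ge\frac{\chi(Y_i)}{2(4w)^s}\ge(r+2)m.$$
Let $W$ be the set of vertices of $Z^s_{j(s)}$ that are $2w$-dense to none of $Z_0^s\LL Z_{r-s}^s$. By \ref{fewdense}, $\chi(W)\ge(r+2)m-(r+1)m=m$. Since $j(s)\le r-s$, the sets $W$ and $Z^s_{r+1-s}$ are disjoint. The second outcome is false, so there is an edge $u_sv_s$ with $u_s\in Z^s_{r+1-s}$ and $v_s\in W$.

For $0\le i\le r-s$, put $Z_i^{s+1}=Z_i^s\setminus(N(u_s)\cup N(v_s))$. This set contains neither $u_s$ nor $v_s$, because they are adjacent. From the definition of $W$ and the last bullet of (2),
$$\chi(Z_i^{s+1})\ge\frac{\chi(Z_i^s)}{2w}-\varepsilon\chi(Y_i)\ge\frac{\chi(Y_i)}{(4w)^{s+1}}-\frac{\chi(Y_i)}{2(4w)^r}\ge\frac{\chi(Y_i)}{2(4w)^{s+1}}.$$
This proves (3).

\bigskip

By (3), the sets $\{u_s,v_s\}$ are pairwise anticomplete. Among their vertices, $x_r$ is adjacent just to $u_0,u_1$, and $x_1$ just to $v_{r-1},v_0$. For $1\le s\le r-2$, the vertex $x_{r-s}$ is adjacent just to $v_s,u_{s+1}$. Consequently
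$$x_r\DD u_1\DD v_1\DD x_{r-1}\CC x_2\DD u_{r-1}\DD v_{r-1}\DD x_1\DD v_0\DD u_0\DD x_r$$
is a hole of length $3r$. It is anticomplete to $Z_0^r$, and $\chi(Z_0^r)\ge m$, so the first outcome holds. This proves \ref{tightcase}.~\bbox

Now we remove the hypothesis of tightness.

\begin{thm}\label{main}
For every graph $H$ with at least two vertices and every integer $r\ge2$, there exists $d$ with the following property. Let $p,w\ge2$ be integers, let $m\ge1$, and let $G$ be $H$-free, with $\omega(G)\le w$ and $\chi(G)\ge(pw)^{d\log w}m$. Then either:
\begin{itemize}
\item some hole of length $3r$ is anticomplete to a set with chromatic number at least $m$; or
\item there are two anticomplete sets, both with chromatic number at least $m$; or
\item there exists $X\subseteq V(G)$ with $\chi(X)\ge m$ such that every vertex of $X$ is $p$-sparse to $X$.
\end{itemize}
\end{thm}
\Proof
The number $K$ of \ref{tightcase} is at most $(pw)^a$, for some $a$ depending only on $H$ and $r$. Let $d=2a$. By \ref{tight}, $G$ has a $K$-tight induced subgraph $G'$ with
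$$\chi(G')/K\ge\chi(G)/K^{1+\log w}\ge\chi(G)/K^{2\log w}\ge m.$$
The result follows from \ref{tightcase} applied to $G'$. This proves \ref{main}.~\bbox

\section{Odd holes and antiholes}

Let $\mathcal H$ be a set of graphs, each with at least one edge. An {\em $\mathcal H$-subgraph} is a copy of a member of $\mathcal H$. We write $\chi_{\mathcal H}(G)$ for the largest chromatic number of an induced subgraph of $G$ that has no $\mathcal H$-subgraph. For an induced subgraph $C$, let $N[C]$ be the set of vertices that are in $C$ or have a neighbour in $C$.

The following property deals with the third outcome of \ref{main}. Say $\mathcal H$ is {\em local} if there is an integer $b\ge1$ such that, for every integer $n\ge0$ and every graph $F$ with $\chi(N(v))\le n$ for all $v\in V(F)$, if $F$ has an $\mathcal H$-subgraph then it has one, $C$ say, with $\chi(N[C])\le b\,\omega(F)n$.

\begin{thm}\label{general}
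Let $\mathcal H$ be local, and suppose that it contains the cycle of length $3r$ for some $r\ge2$. For every integer $k\ge1$ there exists $c$ such that every graph $G$ with no $k$ pairwise anticomplete $\mathcal H$-subgraphs satisfies
$$\chi(G)\le\omega(G)^{c\log\omega(G)}\chi_{\mathcal H}(G).$$
\end{thm}
\Proof
Let $H$ be the disjoint union of $k$ cycles of length $3r$. Let $d$ be as in \ref{main}, and let $b$ be as in the definition of ``local''. Let $G$ have no $k$ pairwise anticomplete $\mathcal H$-subgraphs; then $G$ is $H$-free. Put $w=\omega(G)$ and $g=\chi_{\mathcal H}(G)\ge1$. If $w=1$ then $\chi(G)=g$, so we assume that $w\ge2$. Let $p=2bw$ and $Q=2(pw)^{d\log w}$.
\\
\\
(1) {\em For $j\ge1$, every induced subgraph $G'$ of $G$ with $\chi(G')\ge2gQ^{j-1}$ has $j$ pairwise anticomplete $\mathcal H$-subgraphs.}
\\
\\
We use induction on $j$. When $j=1$, this is the definition of $g$. Let $j\ge2$ and $m=4gQ^{j-2}$. By the inductive hypothesis, it suffices to find an $\mathcal H$-subgraph of $G'$ that is anticomplete to a subset of $V(G')$ with chromatic number at least $m/2$.

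Since $\chi(G')\ge(pw)^{d\log w}m$, we may apply \ref{main} to $G'$. The first outcome gives what we need. So does the second, because $m>g$ and so each of its two sets includes an $\mathcal H$-subgraph. Let $X$ be as in the third outcome, and let $F=G[X]$. Then $F$ has an $\mathcal H$-subgraph, and all its neighbourhoods have chromatic number at most $\lfloor\chi(F)/p\rfloor$. Since $\mathcal H$ is local, $F$ has an $\mathcal H$-subgraph $C$ such that, within $F$,
$$\chi(N[C])\le bw\chi(F)/p=\chi(F)/2.$$
The set $X\setminus N[C]$ is anticomplete to $C$ and has chromatic number at least $m/2$. This proves (1).

\bigskip

By (1) with $j=k$, we have $\chi(G)<2gQ^{k-1}$. Since $w\ge2$, this is at most $w^{c\log w}g$, for some $c$ depending only on $b,d,k$. This proves \ref{general}.~\bbox

For odd holes we need a theorem of Scott and Seymour~\cite{ind7}, stated as 4.1 in~\cite{poly7}:

\begin{thm}\label{shortestodd}
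Let $n\ge0$ be an integer, and let $F$ be a graph with $\chi(N(v))\le n$ for all $v\in V(F)$. Then every shortest odd hole $C$ of $F$ satisfies $\chi(N[C])\le21n$.
\end{thm}

\noindent{\bf Proof of \ref{odd}.\ \ }
Let $\mathcal H$ be the set of odd cycles of length at least five. It contains the cycle of length nine, and it is local by \ref{shortestodd}, so \ref{general} applies. This proves \ref{odd}.~\bbox

\noindent{\bf Proof of \ref{imperfect}.\ \ }
Let $\mathcal H$ consist of the odd cycles of length at least five and their complements. We claim that $\mathcal H$ is local, with $b=21$. Let $F$ have an $\mathcal H$-subgraph, and suppose that $\chi(N(v))\le n$ for all $v\in V(F)$. If $F$ has an odd hole, the claim follows from \ref{shortestodd}. Otherwise $F$ has an odd antihole $C$, with at most $2\omega(F)+1$ vertices. Since $C$ has no isolated vertex, $N[C]$ is the union of the neighbourhoods of the vertices of $C$. Hence $\chi(N[C])\le(2\omega(F)+1)n$, and the claim follows.

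All members of $\mathcal H$ are imperfect, so a graph $G$ as in \ref{imperfect} has no $k$ pairwise anticomplete $\mathcal H$-subgraphs. The strong perfect graph theorem~\cite{SPGT} says that graphs with no $\mathcal H$-subgraph are perfect, and so $\chi_{\mathcal H}(G)\le\omega(G)$. The result follows from \ref{general}, after increasing $c$ by one. This proves \ref{imperfect}.~\bbox

\section{Long holes}

Fix an integer $\ell\ge4$, and call a hole {\em long} if it has at least $\ell$ vertices. The counterpart of \ref{shortestodd} is 5.3 of~\cite{poly7}:

\begin{thm}\label{shortestlong}
Let $n\ge0$ be an integer, and let $F$ be a graph with $\chi(N(v))\le n$ for all $v\in V(F)$. Then every shortest long hole $C$ of $F$ satisfies $\chi(N[C])\le(\ell+1)n$.
\end{thm}

\noindent{\bf Proof of \ref{long}.\ \ }
Let $\mathcal H$ be the set of cycles of length at least $\ell$. It contains the cycle of length $3\ell$, and it is local by \ref{shortestlong}, so \ref{general} applies. This proves \ref{long}.~\bbox

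\end{document}
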